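# Curling spin waves for optimal qubit–magnon coupling and a flux-qubit switch with a lossless off state

Claude

*Autonomous unpublished manuscript*

**Standing spin waves in a pinned YIG film have been proposed as a tunable switch between superconducting flux qubits. The coupling in that scheme is 30–50 MHz, and the magnet keeps damping the qubits when the switch is off. Here we establish limits on both quantities for magnets of arbitrary shape, and show that a magnetic tube around the qubit wire reaches the first limit and escapes the second. A sum rule gives the largest possible coupling to any spin wave of a uniformly magnetized body. The curling wave of a YIG nanotube attains more than 93% of this limit in $g^2$, without a pinning layer, bias field or stray field. Its coupling is 0.57 GHz for a 1 µm tube. We then prove that any switch tuned by frequency alone must trade idle loss against gate error. Turning the magnetization of a wider tube, with a field of about 20 Gauss, removes this trade-off. In the off state the qubits exert no torque, so the mediated coupling and the induced decay vanish at every frequency and for any damping. The on state gives about 11 MHz of coupling, with a quarter of the loss per gate of the film switch at equal damping.**

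A magnon was first coupled coherently to a superconducting qubit through a microwave cavity (*1*). Magnets have since been studied as direct partners of such qubits (*2, 3*) and as links between spins (*4, 5*). Yuan et al. (*2*) coupled flux qubits to a perpendicular standing spin wave (PSSW) in yttrium iron garnet (YIG), using a CoFeB layer to prevent the overlap from cancelling. Their switch balances the mediated coupling against the direct one, as in circuit couplers (*6*). Dols et al. (*7*) later enhanced the coupling by magnon squeezing in a biased ellipsoid. They predicted an exchange of 0.49 MHz and an iSWAP fidelity of 99.0%, with the exchange turned off by detuning. In these exchange switches an idle qubit remains coupled to a lossy magnon.

In this work, we determine how far such schemes can be pushed and give a geometry that improves on them. Several ingredients are known: the curling mode (*8*), the spin waves of tubes (*9*), and the field-dependent impedance of circumferentially magnetized wires (*10*). The new results are the sum rule (6), its saturation by a zero-field spin wave coupled to a qubit, the trade-off (12), and a qubit switch that is free of it. We use the Landau–Lifshitz–Gilbert (LLG) equation with magnetostatic fields. Tubes are taken to be long, so that end effects are neglected, and crystalline anisotropy is omitted as in (*2*). All numbers follow from the formulas given.

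Let $\mathbf n(\mathbf r)$ be the equilibrium direction of the magnetization and $\alpha>0$ the Gilbert constant. We take $M_s=192$ kA/m and $A_{ex}=3.1$ pJ/m from (*2*). Then $\omega_M=\gamma\mu_0M_s=2\pi\times6.756$ GHz, and the exchange length is $\ell=(2A_{ex}/\mu_0M_s^2)^{1/2}=11.57$ nm. At frequency $\omega=w\omega_M$, the linearized LLG equation for the transverse magnetization is

$$
(\mathcal L-wS-i\alpha w)\,\mathbf m=\mathbf H_\perp,\qquad \mathcal L=K+\mathcal N,\qquad S=i\,\mathbf n\times . \tag{1}
$$

Here $\mathbf H_\perp$ is the part of the driving field normal to $\mathbf n$. The operator $K$ contains exchange, anisotropy, the static field and surface pinning. The demagnetizing operator $\mathcal N$ is the projection onto gradient fields, restricted to transverse fields in the magnet. Hence $0\le\mathcal N\le1$ for every shape. In the scalar product $\langle\mathbf u,\mathbf v\rangle=\int\mathbf u^*\cdot\mathbf v\,d^3r$, $\mathcal L$ is real and symmetric, while $S$ is imaginary and Hermitian with $S^2=1$.

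Our first device is a YIG tube $a<\rho<b$ of length $Z$ around a straight section of the qubit loop. Both surfaces are free and no field is applied. The axial state $\mathbf n=\hat z$ has zero exchange and dipolar energy, so it is a ground state. A current $I$ with a distant or coaxial return produces $\mathbf H=I\hat\varphi/2\pi\rho$. By symmetry, it excites only fields of the form $m_\varphi(\rho)\hat\varphi+m_\rho(\rho)\hat\rho$.

For these fields the dipolar problem is exactly solvable. The azimuthal part carries no volume or surface charge, so $\mathcal N=0$ on it. The radial part is a gradient, so $\mathcal N=1$ on it. Exchange acts on both parts through the same radial operator,

$$
-\ell^2\Big(f_n''+\frac{f_n'}{\rho}-\frac{f_n}{\rho^2}\Big)=k_nf_n,\qquad f_n'(a)=f_n'(b)=0,\qquad \|f_n\|=1. \tag{2}
$$

The undamped modes satisfy $\mathcal L\mathbf u_n=w_nS\mathbf u_n$ and are normalized by $\langle\mathbf u_n,S\mathbf u_n\rangle=1$. They are

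$$
w_n=\sqrt{k_n(k_n+1)},\qquad
\mathbf u_n=\frac{f_n}{\sqrt2}\Big(X_n^{1/2}\hat\varphi-iX_n^{-1/2}\hat\rho\Big),\qquad
X_n=\frac{\sqrt{w_n^2+1/4}+1/2}{w_n}. \tag{3}
$$

For a thin wall, $k_0\simeq\ell^2/\rho^2$. This curling mode is an exchange wave with one wavelength around the tube, and it has the frequency of a PSSW of wavelength $2\pi\rho$. Its dipolar field is $-m_\rho\hat\rho$ inside the wall and zero elsewhere. Neither the static magnetization nor the mode therefore puts a field on the superconductor.

We now bound the frequency for a thick wall, $b=2a$, measuring eigenvalues in units of $\ell^2/a^2$. The constant trial function gives the operator in Eq. (2) the mean $\bar k=\frac23\ln2$ and the variance $V=\frac14-\bar k^2$.

To bound $k_1$, first drop the term $f/\rho^2$. For a nonconstant eigenfunction, $v=\sqrt\rho f'$ is then a Dirichlet eigenfunction of $-d^2/d\rho^2+3/(4\rho^2)$, whose eigenvalues are at least $\pi^2$. The dropped term adds at least $1/4$, so $k_1\ge k_*=\pi^2+1/4$. Temple's inequality (*11*) states that $k_0\ge\bar k-V/(k_*-\bar k)$ whenever $\bar k<k_*\le k_1$. With the variational bound $k_0\le\bar k$, this gives

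$$
0.4583\le k_0a^2/\ell^2\le0.4621 . \tag{4}
$$

For $a=13.5$ nm, the curling mode lies between 4.53 and 4.56 GHz, close to the 4.57 GHz used in (*2*). The next mode that the wire can excite lies above 53 GHz.

We turn to the coupling strength, first for a magnet of arbitrary shape. A flux qubit at its degeneracy point carries the current $I\sigma_x$, and we let $\mathbf H$ be the real field of the current $I$. The zero-point magnetization of mode $n$ is $(\hbar\omega_M/\mu_0)^{1/2}\mathbf u_n$. Its Zeeman coupling $g_n$, and a reference scale $G$, are given by

$$
g_n^2=\frac{\mu_0\omega_M}{\hbar}\,|\langle\mathbf u_n,\mathbf H_\perp\rangle|^2,\qquad
G^2=\frac{\mu_0\omega_M}{2\hbar}\,\|\mathbf H_\perp\|^2 . \tag{5}
$$

For $N$ spins $s$ in a uniform field, $G=\gamma\mu_0H\sqrt{Ns/2}$ is the usual $\sqrt N$ coupling. A finite wavelength can make $g_n$ smaller than $G$ (*2*), and squeezing can make it larger (*7*). One relation controls both effects.

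*Consider a bounded, stable ($\mathcal L>0$), uniformly magnetized body of any shape. Allow isotropic exchange, isotropic surface pinning of any strength, and position-dependent static fields and uniaxial anisotropies along $\mathbf n$. Then, for every qubit geometry,*

$$
\sum_n\frac{g_n^2}{X_n}\;\le\;G^2\;\le\;\sum_nX_n\,g_n^2 , \tag{6}
$$

*where the sums run over all positive-frequency modes and $X_n$ is the function of $w_n$ in Eq. (3). In particular, every mode obeys*

$$
g_n^2\le X_nG^2=\frac{\omega_M+\sqrt{\omega_M^2+4\omega_n^2}}{2\omega_n}\,G^2 . \tag{7}
$$

To prove this, note that each allowed term of $K$ is invariant under spin rotations about $\mathbf n$, and so commutes with $S$. Both $\mathcal N$ and $S\mathcal NS$ lie between 0 and 1. Therefore

$$
\mathcal L-1\le S\mathcal LS\le\mathcal L+1 .
$$

Define $W=\mathcal L^{1/2}S\mathcal L^{1/2}$. Multiplying these inequalities by $\mathcal L^{1/2}$ on the left and right and adding $1/4$ gives

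$$
(\mathcal L-\tfrac12)^2\le W^2+\tfrac14\le(\mathcal L+\tfrac12)^2 .
$$

By the Löwner–Heinz inequality (*12*), $0\le A\le B$ implies $A^{1/2}\le B^{1/2}$. Since $|\mathcal L-\frac12|\ge\mathcal L-\frac12$, we obtain

$$
\sqrt{W^2+\tfrac14}-\tfrac12\;\le\;\mathcal L\;\le\;\sqrt{W^2+\tfrac14}+\tfrac12 . \tag{8}
$$

Exchange makes $W^{-1}$ compact. The vectors $\mathcal L^{1/2}\mathbf u_n/\sqrt{w_n}$ and their complex conjugates therefore form an orthonormal eigenbasis of $W$, with eigenvalues $\pm w_n$. The real vector $\mathcal L^{-1/2}\mathbf H_\perp$ has weight $|\langle\mathbf u_n,\mathbf H_\perp\rangle|^2/w_n$ on each member of a pair. The expectation value of Eq. (8) in this vector is

$$
2\sum_nX_n^{-1}|\langle\mathbf u_n,\mathbf H_\perp\rangle|^2\le\|\mathbf H_\perp\|^2\le2\sum_nX_n|\langle\mathbf u_n,\mathbf H_\perp\rangle|^2,
$$

which is Eq. (6).

The closest earlier result known to us is the bound on the first frequency moment of the permeability (*13*). Equation (6) has a different weight and holds for any drive profile, exchange stiffness and bias field.

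At 4.57 GHz, $X=1.98$. The PSSW of (*2*) has three quarters of a wavelength across the film, so its squared overlap with a uniform field is $8/(9\pi^2)$. It is also driven normal to the film, along the short axis of the precession ellipse. In the thin-film limit it thus reaches the fraction $8/(9\pi^2X^2)\approx2\%$ of the limit (7). A film Kittel mode driven in plane does reach the limit, but needs about 820 Gauss at this frequency.

In the tube, the Ampère field winds at the same rate as the curling wave, so the spatial phase cancels from the overlap. The field also lies along the long axis of the ellipse. Equations (3) and (5) give

$$
g_n^2=\eta_nX_nG^2,\qquad
G^2=\frac{\mu_0\omega_MI^2Z}{4\pi\hbar}\ln\frac ba,\qquad
\eta_n=\frac{|\langle f_n,\rho^{-1}\rangle|^2}{\|\rho^{-1}\|^2}. \tag{9}
$$

Completeness gives $\sum_n\eta_n=1$. The tube therefore saturates the left inequality of Eq. (6) for every wall thickness.

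Almost all of this weight is in one mode. The Rayleigh quotient of $\rho^{-1}$ for Eq. (2) is

$$
k_H=\ell^2\,\frac{a^{-2}-b^{-2}}{\ln(b/a)}=\sum_n\eta_nk_n\ge\eta_0k_0+(1-\eta_0)k_1 ,
$$

so that $1-\eta_0\le(k_H-k_0)/(k_1-k_0)$. As the wall thins, $k_H$ stays bounded while $k_1\ge\pi^2\ell^2/(b-a)^2$ diverges. Hence $\eta_0\to1$, and Eq. (7) is sharp even without bias field or pinning. For $b=2a$,

$$
1-\eta_0\le\frac{1.083-0.458}{10.11-0.458}<0.065 .
$$

With the persistent current $I=500$ nA of (*2*), we find

$$
g_0/2\pi\ge0.57\ \text{GHz}\times\sqrt{Z/1\,\mu\text{m}} . \tag{10}
$$

The qubit and the curling mode form a quantum Rabi system with interaction $\hbar g_0\sigma_x(c+c^\dagger)$, where $c$ annihilates a magnon. A 1 µm tube gives an avoided crossing of about 1.1 GHz, compared with 60 MHz in (*2*), and uses about 400 times less YIG. A 5 µm tube gives $g_0/2\pi\approx1.3$ GHz. This is $0.28$ of the mode frequency, in the ultrastrong regime. The thin wire adds kinetic inductance, about 22 pH/µm for a 100 nm penetration depth, which the qubit design must accommodate.

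Next, we consider the switch. Take two qubits of frequency $\omega$ and transition current $I$. Let $\mathbf h_j$ be the transverse field of qubit $j$ per unit current, and write $R=(\mathcal L-wS-i\alpha w)^{-1}$. The magnet adds $\Delta L_{jk}=\mu_0\langle\mathbf h_j,R\mathbf h_k\rangle$ to the inductance matrix. To second order in the coupling and at zero temperature, the exchange and the induced decay rates are

$$
J=J_0-\frac{I^2}{2\hbar}\big(\Delta L_{12}+\Delta L_{21}^*\big),\qquad
\Gamma_j=\frac{2I^2}{\hbar}\,\mathrm{Im}\,\Delta L_{jj}=\frac{2\alpha w\mu_0I^2}{\hbar}\|R\mathbf h_j\|^2 , \tag{11}
$$

where $J_0$ is the direct coupling. These expressions include all modes and the counter-rotating terms. We write $\Gamma=\max_j\Gamma_j$.

*Suppose a switch is operated by changing the qubit frequency, or the bias field along $\mathbf n$ by $\delta H$, while $I$, $J_0$ and $\mathbf n(\mathbf r)$ stay fixed. For any shape and any magnetic texture,*

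$$
\frac{\sqrt{\Gamma_{\rm on}\Gamma_{\rm off}}}{|J_{\rm on}-J_{\rm off}|}\ge\frac{2\alpha\sqrt{\omega_{\rm on}\omega_{\rm off}}}{\delta},\qquad
\delta=\sqrt{1+\alpha^2}\,|\omega_{\rm on}-\omega_{\rm off}|+\gamma\mu_0\max|\delta H| . \tag{12}
$$

The proof starts from the resolvent identity

$$
R_{\rm on}-R_{\rm off}=R_{\rm on}\big[(w_{\rm on}-w_{\rm off})(S+i\alpha)-\delta H/M_s\big]R_{\rm off}.
$$

The bracket has norm at most $\delta/\omega_M$. Because $\mathcal L-wS$ is self-adjoint, $R$ is normal and $\|R^\dagger\mathbf h\|=\|R\mathbf h\|$. Hence

$$
|\langle\mathbf h_j,(R_{\rm on}-R_{\rm off})\mathbf h_k\rangle|\le\frac{\delta}{\omega_M}\,\|R_{\rm on}\mathbf h_j\|\,\|R_{\rm off}\mathbf h_k\| .
$$

Substituting Eq. (11) proves Eq. (12). It is a spin-wave counterpart of the figure of merit for lossy microwave switches (*14*).

The film switch is already close to this bound. For one mode of amplitude damping rate $\gamma_m$ and detuning $\Delta$, one has $\Gamma=2\gamma_mg^2/\Delta^2$ and $|J_{\rm on}-J_{\rm off}|=g^2|\Delta_{\rm on}^{-1}-\Delta_{\rm off}^{-1}|$. For a PSSW, $\gamma_m=\alpha\omega(X+X^{-1})/2$. The detunings of (*2*), $+400$ and $-630$ MHz, then give

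$$
\Gamma_{\rm on}\approx17\alpha\,J_{\rm on},\qquad \Gamma_{\rm off}\approx7\alpha\,J_{\rm on}. \tag{13}
$$

The geometric mean is about 25% above the limit (12). At these frequencies and this damping, no reshaping of the film or loops can lower it much.

Equation (11) also shows what a lossless off state requires. Since $R$ is injective, $\Gamma_j=0$ if and only if $\mathbf h_j=0$. Both qubit fields must then be parallel to $\mathbf n$ throughout the magnet, and hence to each other. Locally their harmonic potentials obey $\psi_2=F(\psi_1)$, and $0=\nabla^2\psi_2=F''|\nabla\psi_1|^2$ makes $F$ linear. By analyticity the two fields are proportional in the whole connected current-free region.

This is impossible for two distinct thin loops in open space, because each field is singular on its own wire. Such a layout cannot idle without loss, whatever the texture of the magnet.

We therefore pass one lead of each qubit through a common floating superconducting sheath, thicker than the penetration depth, and place the magnetic tube around it. As in a cryogenic current comparator (*15*), the field outside the sheath is

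$$
\mathbf H=\frac{I_1+I_2}{2\pi\rho}\,\hat\varphi ,
$$

wherever the leads lie inside. The leads pass in opposite relative sense through a second sheath without a magnet, whose length is chosen to make $J_0=0$. The tube has a weak circumferential easy axis, of energy density $-\frac12\kappa\mu_0M_s^2n_\varphi^2$ with $\kappa>\ell^2/a^2$. Anisotropy of this symmetry is familiar from stressed wires (*10*). The only control is an axial field $\beta M_s$, and the qubits remain at their degeneracy points.

The off state is the vortex $\mathbf n=\hat\varphi$ at $\beta=0$. It has no magnetic charges and satisfies the free boundary conditions. Its total effective field is

$$
\mathbf H_{\rm eff}=\Big[M_s\Big(\kappa-\frac{\ell^2}{\rho^2}\Big)+\frac{I_1(t)+I_2(t)}{2\pi\rho}\Big]\hat\varphi , \tag{14}
$$

which is parallel to $\mathbf n$. The vortex is thus an exact stationary solution of the full nonlinear LLG equation for arbitrary currents. It is stable at zero current against all perturbations, axisymmetric or not, because

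$$
\langle\mathbf u,\mathcal L\mathbf u\rangle=\int\Big[\ell^2|\nabla\mathbf u|^2+\Big(\kappa-\frac{\ell^2}{\rho^2}\Big)|\mathbf u|^2\Big]d^3r+\langle\mathbf u,\mathcal N\mathbf u\rangle\ge\Big(\kappa-\frac{\ell^2}{a^2}\Big)\|\mathbf u\|^2 .
$$

Since $\mathbf h_1=\mathbf h_2=0$, the whole matrix $\Delta L_{jk}$ vanishes, and

$$
J_{\rm off}=0,\qquad\Gamma_{\rm off}=0\qquad\text{for every }\omega\text{ and }\alpha . \tag{15}
$$

Correlated decay vanishes as well. The idle qubits may be detuned or driven freely, because every one-magnon coupling is zero. What remains is a term quadratic in the magnon operators. It has single-spin strength and lies beyond linear spin-wave theory.

For the on state we take a wide tube, with $\ell^2/a^2\ll\kappa$, and drop exchange. Write

$$
\mathbf n=\cos\theta\,(\hat\varphi\cos\xi-\hat\rho\sin\xi)+\hat z\sin\theta .
$$

The energy density, in units of $\mu_0M_s^2$, is then the same at every radius:

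$$
e=\tfrac12\cos^2\theta\,\big[(1+\kappa)\sin^2\xi-\kappa\big]-\beta\sin\theta . \tag{16}
$$

For $0\le\beta<\kappa$ it has a minimum at $\xi=0$, $\sin\theta=\beta/\kappa$. This state minimizes the local energy pointwise and has no dipolar energy, so it is also a global minimum.

The stiffness is $k_t=\kappa\cos^2\theta$ within the wall and $k_\rho=1+\kappa$ across it. The transverse drive is $H\sin\theta$ and lies within the wall. Inverting the resulting $2\times2$ matrix in Eq. (1) gives, for all $j$ and $k$,

$$
\Delta L_{jk}=L_t\sin^2\theta\;\frac{k_\rho-i\alpha w}{(k_t-i\alpha w)(k_\rho-i\alpha w)-w^2},\qquad
L_t=\frac{\mu_0Z}{2\pi}\ln\frac ba . \tag{17}
$$

For $\alpha\ll1$ and $\kappa\ll\min(1,w^2)$, Eq. (11) becomes

$$
J_{\rm on}=\frac{I^2L_t}{\hbar}\,\frac{\sin^2\theta}{w^2},\qquad
\frac{\Gamma_{\rm on}}{J_{\rm on}}=2\alpha\Big(w+\frac1w\Big). \tag{18}
$$

The coupling is continuously tunable, and its loss ratio does not depend on $\theta$. At 4.57 GHz the ratio is $4.3\alpha$, a quarter of the value in Eq. (13). The product $\Gamma_{\rm on}\Gamma_{\rm off}$ is zero, which Eq. (12) forbids for a fixed texture.

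The tube can be moved between the two states without leaving it ringing. We use inverse engineering, as in shortcuts to adiabaticity (*16*). With time in units of $1/\omega_M$, the LLG equations for Eq. (16) are

$$
\frac{\dot\theta}{\cos\theta}=(1+\kappa)\sin\xi\cos\xi+\alpha\dot\xi,\qquad
\dot\xi=\beta-\sin\theta\,\big[\kappa-(1+\kappa)\sin^2\xi\big]-\alpha\frac{\dot\theta}{\cos\theta}.
$$

Choose any smooth pulse $\xi(t)$ that vanishes outside $0<t<T$, and set

$$
\begin{aligned}
y&=\alpha\xi+(1+\kappa)\int_0^t\sin\xi\cos\xi\,dt',\qquad \sin\theta=\tanh y,\\
\beta&=\dot\xi+\alpha\dot y+\big[\kappa-(1+\kappa)\sin^2\xi\big]\tanh y .
\end{aligned} \tag{19}
$$

Because $\dot\theta/\cos\theta=\dot y$, both equations hold identically, damping included. The tube starts at rest in the vortex state and ends at rest at an angle set by the pulse area. A pulse of opposite sign brings it back.

Turning the magnetization changes the static flux in the wall, $\Phi=\mu_0M_s(b-a)Zn_\varphi$, by many flux quanta. The switch should therefore not thread the persistent-current loops. We place it on the capacitor leads of capacitively shunted flux qubits (*17*). There $\Phi$ enters the Lagrangian only through $\frac12C(\dot\phi-\dot\Phi)^2$, where $\phi$ is the qubit's node flux. A constant $\Phi$ has no effect, and a changing one acts as a transient bias current $C\ddot\Phi$.

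The transient can be cancelled by using two equal tubes of opposite circulation. The map $\xi\to\xi+\pi$ leaves the equations of motion and Eq. (17) unchanged but reverses $\Phi$. The two couplings then add while the fluxes cancel.

As an example, take $C=80$ fF and $\omega/2\pi=4.57$ GHz, so that the lead current is $I\approx\omega\sqrt{\hbar\omega C/2}=10$ nA. Let $a=1$ µm, $b=3$ µm, $\kappa=0.01$ and the total length be $Z=200$ µm, giving $L_t=44$ pH. An axial field of 21 Gauss sets $\theta=60^\circ$ and $J_{\rm on}/2\pi\approx11$ MHz. At this coupling an iSWAP takes $\tau=\pi/(2J_{\rm on})=23$ ns.

To first order, relaxation reduces the average fidelity of a two-qubit gate by $\frac25(\Gamma_1+\Gamma_2)\tau$ (*18*). The magnet therefore contributes an error of $5.4\alpha$. This is $5.4\times10^{-4}$ at the value $\alpha=10^{-4}$ adopted in (*7*), at an exchange about twenty times larger than the iSWAP coupling found there. Intrinsic qubit decoherence and errors from higher qubit levels must be added.

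Several imperfections deserve mention. A 1% mismatch between the two tubes leaves a transient of order 0.2 nA during a 30 ns ramp. A small residual $J_0<0$ can be trimmed by a small tilt, at an idle loss of $4.3\alpha|J_0|$. This loss scales with the imbalance rather than with $J_{\rm on}$. In the on state, the qubits should avoid the narrow radial exchange resonances omitted from Eq. (17), which are about 0.2 GHz apart in the example.

The main practical obstacle is the material. We know of no YIG tube yet made around a superconductor, and the cubic anisotropy of a single crystal would have to be compensated to preserve the cylindrical symmetry.

In summary, the $\sqrt N$ law for qubit–magnon coupling extends to a sharp sum rule that covers finite wavelength, squeezing and arbitrary shape. The curling wave of a tube saturates it without pinning or bias, and raises the flux-qubit coupling from tens of megahertz to the gigahertz scale. Switches that only tune frequencies obey a loss trade-off that the film design nearly exhausts. Turning the magnetization of a coaxial tube avoids it and gives an off state with neither magnon-mediated crosstalk nor magnon-induced decay.

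**References**

1. Y. Tabuchi et al., Science **349**, 405 (2015).
2. S. Yuan et al., "Spin wave based tunable switch between superconducting flux qubits," arXiv:2004.02156.
3. M. Kounalakis, G. E. W. Bauer, Y. M. Blanter, Phys. Rev. Lett. **129**, 037205 (2022).
4. L. Trifunovic, F. L. Pedrocchi, D. Loss, Phys. Rev. X **3**, 041023 (2013).
5. M. Fukami, D. R. Candido, D. D. Awschalom, M. E. Flatté, PRX Quantum **2**, 040314 (2021).
6. F. Yan et al., Phys. Rev. Applied **10**, 054062 (2018).
7. M. Dols et al., "Magnon-mediated quantum gates for superconducting qubits," arXiv:2406.14967.
8. E. H. Frei, S. Shtrikman, D. Treves, Phys. Rev. **106**, 446 (1957).
9. H. Leblond, V. Veerakumar, Phys. Rev. B **70**, 134413 (2004); A. L. González, P. Landeros, Á. S. Núñez, J. Magn. Magn. Mater. **322**, 530 (2010).
10. L. V. Panina, K. Mohri, Appl. Phys. Lett. **65**, 1189 (1994).
11. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.2.
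12. E. Heinz, Math. Ann. **123**, 415 (1951).
13. O. Acher, A. L. Adenot, Phys. Rev. B **62**, 11324 (2000).
14. K. Kurokawa, W. O. Schlosser, Proc. IEEE **58**, 180 (1970).
15. I. K. Harvey, Rev. Sci. Instrum. **43**, 1626 (1972).
16. D. Guéry-Odelin et al., Rev. Mod. Phys. **91**, 045001 (2019).
17. F. Yan et al., Nat. Commun. **7**, 12964 (2016).
18. T. Abad, J. Fernández-Pendás, A. Frisk Kockum, G. Johansson, Phys. Rev. Lett. **129**, 150504 (2022).
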